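# Continuous-Domain Inverse Problems with Generalized TV Regularization Are Almost Surely Well Posed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a function from $M$ linear measurements under generalized total-variation (gTV) regularization. The known representer theorems describe the extreme points of the solution set: they are splines with at most $M-N_0$ knots, where $N_0$ is the dimension of the null space of the regularization operator. These theorems leave room for multiple and non-sparse solutions. We prove that, for almost every measurement operator, the solution is unique, is a spline with at most $M-N_0$ knots, and is a Hölder-continuous function of the data. This holds for all data at once, with no separation, smoothness, or non-degeneracy condition. We then treat an arbitrary fixed measurement operator. An arbitrarily small random weighting of the gTV norm almost surely gives uniqueness, sparsity, and continuity for all data, with a Hölder estimate when the measurement kernel is Hölder-continuous. In one dimension, the bound $M-N_0$ is attained on an open set of data in both settings. Finally, we deduce a convergence rate for grid-based solvers.

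## I. Introduction

A linear inverse problem asks for a signal $f$, defined over a continuum, that explains finitely many measurements $\boldsymbol z\approx \mathrm H\{f\}\in\mathbb R^M$. A standard way to favor simple explanations is to choose an operator $\mathrm L$, such as a derivative, and to solve

$$\min_f\ \big(E(\boldsymbol z,\mathrm H\{f\})+\lambda\|\mathrm Lf\|_{\mathcal M}\big).\tag{1}$$

Here, $E$ measures the misfit and $\|\cdot\|_{\mathcal M}$ is the total-variation norm of measures. Gupta, Fageot, and Unser [1, Theorem 4] showed that the solution set of (1) is convex and weak\*-compact, with extreme points of the form

$$f(x)=\sum_{k=1}^{K}a_k\,\rho_{\mathrm L}(x-x_k)+p(x),\qquad K\le M-N_0,\tag{2}$$

where $\rho_{\mathrm L}$ is a Green's function of $\mathrm L$ and $p$ lies in its $N_0$-dimensional null space.

This does not make (1) well posed. There can be infinitely many solutions, including some that are not splines, and this can happen on an open set of data. For the finite-dimensional LASSO, such behavior is exceptional, since almost every matrix yields a unique solution for all data [15]. The proof discards finitely many algebraic coincidences among the columns. In (1), the columns form a continuum that need not be differentiable, and there are uncountably many coincidences to exclude.

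In this paper, we exclude them with tools from convex geometry. We obtain the following results.

- For almost every $\mathrm H$, and then for all $\boldsymbol z$, $\lambda$, and $E$, *every* solution of (1) has the form (2). The solution is unique when $E$ is strictly convex (Theorem 2).
- For *every* $\mathrm H$, the same holds almost surely after an arbitrarily small random weighting of the norm (Theorem 3). This covers structured models such as spatial and Fourier sampling.
- We prove Hölder error bounds that are uniform over bounded sets of data. In the weighted case, they require a Hölder-continuous kernel. They give a convergence rate for discretization on a grid (Corollary 5).
- In one dimension, the bound $K\le M-N_0$ is attained on an open set of data for each of these problems.

Section II sets up the problem and Section III states the theorems. Section IV compares them with earlier results, and Section V treats discretization. All proofs are in the appendices.

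### A. Related Work

The representation (2) originates with Fisher and Jerome [2]. It was extended to spline-admissible operators in [3] and to penalized problems in [1], [4]. General convex regularizers are treated in [5], [6], and extreme points under moment constraints in [7]. These works describe extreme points or faces, or assert that some solution is sparse.

Uniqueness and stability are usually derived for a given data vector from a non-degeneracy hypothesis on its dual certificate [8], [9]. Results for all data exist for specific models: sampling with $\mathrm L=\mathrm D^2$ [10], low-pass Fourier measurements on the circle [11], [12], and shallow ReLU networks, where all minimizers are finitely supported [13]. The convergence of discretizations is studied in [12], [14].

The closest precedents for Theorem 2 are finite-dimensional. Tibshirani [15] proved uniqueness for almost every matrix and all data for the $\ell_1$ norm. Schneider and Tardivel [16] extended this to polyhedral norms. The idea of perturbing a cost to single out one minimizing measure, which underlies Theorem 3, is found in Mañé [17]. Bernard and Contreras [18] bound the number of ergodic minimizers simultaneously over a finite-dimensional family of costs. We know of no earlier result that gives uniqueness or a Hölder estimate for all data in the generality of (1).

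Our geometric tool, Lemma 6, is a quantitative form of the theorem of Ewald, Larman, and Rogers on segments in the boundary of a convex body [20], [21, Section 2.3]. Its proof follows their covering by Macbeath regions, and we claim no novelty for it. Its qualitative applications to shadow boundaries and to translates of two convex bodies are classical. A related theorem was used for generic conic programs in [19]. Our use of the Borsuk–Ulam theorem is borrowed from the theory of widths [22].

## II. Formulation

Signals are defined on $\mathbb R^d$; the setting of [1] is $d=1$. Distances in $\mathbb R^d$ are taken in the maximum norm, and $|\cdot|$ denotes the Euclidean norm of a vector. We write $C_0$ for the continuous functions on $\mathbb R^d$ that vanish at infinity, and $\mathcal M$ for its dual, the finite signed measures.

### A. Regularization Operator and Search Space

We take $\mathrm L$ to be spline-admissible in the sense of [3]. Thus, it is shift-invariant, has a Green's function $\rho_{\mathrm L}$ of slow growth, and has a growth-restricted null space $\mathcal N_{\mathrm L}$ of finite dimension $N_0$. We use two facts about its native space $\mathcal X_1$ [3, Theorems 4–6].

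1. There is a linear right inverse $\mathrm L^{-1}:\mathcal M\to\mathcal X_1$, and each $f\in\mathcal X_1$ is uniquely written as $f=\mathrm L^{-1}\mu+p$ with $\mu=\mathrm Lf\in\mathcal M$ and $p\in\mathcal N_{\mathrm L}$.
2. The weak\*-continuous linear functionals on $\mathcal X_1$ are the maps $f\mapsto\int\chi\,\mathrm d\mu+\ell(p)$, with $\chi\in C_0$ and $\ell$ linear.

A signal has the form (2) exactly when $\mathrm Lf$ is a combination of at most $M-N_0$ Dirac masses.

### B. Measurement Operator

Let $\mathrm H:\mathcal X_1\to\mathbb R^M$ be linear, weak\*-continuous, and injective on $\mathcal N_{\mathrm L}$. Set

$$n=M-N_0 .$$

Choose an $n\times M$ matrix $\mathbf A$ with orthonormal rows and kernel $\mathrm H\{\mathcal N_{\mathrm L}\}$. By Fact 2, there is a *reduced kernel* $\psi\in C_0^n$ such that

$$\mathbf A\mathrm H\{f\}=\int\psi\,\mathrm d(\mathrm Lf).$$

For each $\boldsymbol z$, the operator $\mathrm L$ is a bijection

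$$\{f:\mathrm H\{f\}=\boldsymbol z\}\longrightarrow\Big\{\mu:\int\psi\,\mathrm d\mu=\mathbf A\boldsymbol z\Big\}.\tag{3}$$

Indeed, for $\mu$ in the right-hand set, $\boldsymbol z-\mathrm H\{\mathrm L^{-1}\mu\}$ lies in $\ker\mathbf A$, so it equals $\mathrm H\{p\}$ for exactly one $p\in\mathcal N_{\mathrm L}$. In particular, $\mathrm H$ is onto if and only if the components of $\psi$ are linearly independent.

### C. Data-Fidelity Term

We allow any function $E(\boldsymbol z,\cdot):\mathbb R^M\to[0,\infty]$ that is not identically infinite. We call it *regular* if it is lower semi-continuous, coercive, convex, and strictly convex on the set where it is finite. The quadratic loss and the indicator function of an exact fit are regular.

### D. Regularization Norms

A *weight* is a continuous function $w:\mathbb R^d\to[\frac12,\frac32]$. We put $\|\mu\|_w=\int w\,\mathrm d|\mu|$ and

$$J_w(f)=E(\boldsymbol z,\mathrm H\{f\})+\lambda\|\mathrm Lf\|_w,\qquad\lambda>0 .$$

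Problem (1) is the case $w=1$. Because knots move with the data, we measure errors in the bounded-Lipschitz norm

$$\|\mu\|_\flat=\sup\Big\{\int\chi\,\mathrm d\mu:\ \chi\in C_0,\ \|\chi\|_\infty\le1,\ \mathrm{Lip}(\chi)\le1\Big\}\le\|\mu\|_{\mathcal M}.$$

### E. Random Perturbation

Fix a smooth $\varphi\ge0$ that vanishes outside $(-1,1)^d$ and satisfies $\sum_{k\in\mathbb Z^d}\varphi(\cdot-k)=1$. Let $\varphi_{j,k}(x)=\varphi(2^jx-k)$. Given an amplitude $\sigma>0$ and a smoothness parameter $\beta>0$, define

$$g=\sum_{j\ge0}\sum_{k\in\mathbb Z^d}\xi_{j,k}\,\varphi_{j,k}.\tag{4}$$

The $\xi_{j,k}\in\mathbb R^n$ are independent, and $\xi_{j,k}$ is uniform in the centered ball of radius $\sigma(1-2^{-\beta})2^{-j\beta}e^{-|2^{-j}k|}$.

Summing over scales shows that $g\in C_0^n$ and $\|g\|_\infty\le\sigma$. It also shows that $g$ is $\theta$-Hölder for each $\theta\in(0,1]$ with $\theta<\beta$, and of class $C^m$ for each integer $m<\beta$. The perturbation can thus be made as small and as smooth as desired.

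## III. Theoretical Results

We first collect the hypotheses and name the conclusion.

**Assumption 1.**

i) The operator $\mathrm L$ is spline-admissible.

ii) The operator $\mathrm H:\mathcal X_1\to\mathbb R^M$ is linear, weak\*-continuous, and injective on $\mathcal N_{\mathrm L}$.

iii) The operator $\mathrm H$ is onto, and $n=M-N_0\ge1$.

Items i) and ii) are the hypotheses of [1, Theorem 4] on the operators. Item iii) is a normalization. One can always replace $\mathbb R^M$ by the range of $\mathrm H$, and if $n=0$ then all data are fitted within $\mathcal N_{\mathrm L}$.

**Definition 1.** The pair $(\mathrm H,w)$ is *well posed* if the following properties hold.

**(P1)** For every $\boldsymbol z\in\mathbb R^M$, exactly one function $S(\boldsymbol z)$ minimizes $\|\mathrm Lf\|_w$ subject to $\mathrm H\{f\}=\boldsymbol z$. It has the form (2), with knots in a cube $\Omega$ that does not depend on $\boldsymbol z$. The map $\boldsymbol z\mapsto\mathrm LS(\boldsymbol z)$ is continuous for $\|\cdot\|_\flat$.

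**(P2)** For all $\boldsymbol z$, $\lambda$, and $E$, every minimizer $f$ of $J_w$ equals $S(\mathrm H\{f\})$ and so has the form (2). If $E$ is regular, there is exactly one minimizer.

**(P3)** If $d=1$, the set of $\boldsymbol z$ for which $S(\boldsymbol z)$ has exactly $M-N_0$ knots is open and nonempty.

The pair is well posed *with exponent* $\alpha$ if, in addition, the following holds.

**(P4)** For every $R$, there is a constant $C$ such that

$$\|\mathrm Lf-\mathrm LS(\boldsymbol z)\|_\flat\le C\Big(|\mathrm H\{f\}-\boldsymbol z|+\big(\|\mathrm Lf\|_w-\|\mathrm LS(\boldsymbol z)\|_w\big)_+\Big)^{\alpha},\tag{5}$$

$$\|\mathrm LS(\boldsymbol z')-\mathrm LS(\boldsymbol z)\|_\flat\le C|\boldsymbol z'-\boldsymbol z|^\alpha\tag{6}$$

whenever $|\boldsymbol z|$, $|\boldsymbol z'|$, and $\|\mathrm Lf\|_{\mathcal M}$ are at most $R$.

The two main theorems are proved in Appendices C and D.

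### A. Inverse Problem with Almost Every Measurement Operator

**Theorem 2.** *Let Assumption 1 hold, let $\sigma,\beta>0$, and set*

$$\mathrm H_g\{f\}=\mathrm H\{f\}+\mathbf A^T\int g\,\mathrm d(\mathrm Lf).$$

*With probability one, $\mathrm H_g$ satisfies Assumption 1 and the unweighted pair $(\mathrm H_g,1)$ is well posed with every exponent*

$$0<\alpha<\frac1{(1+\beta)n+d+1}.$$

The reduced kernel of $\mathrm H_g$ is $\psi+g$, and the law of $g$ does not depend on $\psi$. The proof applies to every $\psi\in C_0^n$, even one with dependent components. This is what we mean by "almost every operator," following the notion of prevalence [23].

### B. Inverse Problem with an Arbitrary Measurement Operator

When the physics dictates $\mathrm H$, one can perturb the regularizer instead.

**Theorem 3.** *Let Assumption 1 hold, let $\beta>0$ and $0<\sigma\le1/(2\|\psi\|_\infty)$, and set*

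$$w=1+g\cdot\psi .$$

*With probability one, $(\mathrm H,w)$ is well posed. If $\psi$ is locally $\theta$-Hölder, where $0<\theta\le1$ and $\theta<\beta$, then $(\mathrm H,w)$ is almost surely well posed with every exponent*

$$0<\alpha<\left(\frac{\theta}{(d+\beta)n+d+1}\right)^{n}.$$

The weighting costs little in the original objective. With $\epsilon=\sigma\|\psi\|_\infty$, we have $(1-\epsilon)J_1\le J_w\le(1+\epsilon)J_1$. A minimizer $f$ of $J_w$ therefore satisfies

$$J_1(f)\le\frac{1+\epsilon}{1-\epsilon}\,\inf J_1 .$$

### C. Illustration with Ideal Sampling

The following instance of the analysis in [10] shows that the perturbations cannot be omitted. Take $d=1$, $\mathrm L=\mathrm D^2$, and $\mathrm H\{f\}=(f(0),f(1),f(2),f(3))$. For $\mu=\mathrm D^2f$, the interpolation conditions reduce to

$$\int(1-|x-m|)_+\,\mathrm d\mu(x)=z_{m-1}-2z_m+z_{m+1}=:y_m,\qquad m=1,2 .$$

The two hat functions sum to at most $1$, with equality exactly on $[1,2]$. If $y_1,y_2>0$, the optimal $\mu$ are therefore all the positive measures on $[1,2]$ with mass $y_1+y_2$ and barycenter $1+y_2/(y_1+y_2)$. These include uniform densities on short intervals, for which $f$ contains a parabolic arc and is not of the form (2). This occurs on an open set of data, so small measurement noise does not remove it.

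Here $\psi$ is Lipschitz, so Theorem 3 applies with $\theta=1$ and any $\beta>1$. After a single draw of the weight, every data vector has a unique optimal interpolant, which is piecewise linear with at most two knots.

## IV. Comparison

### A. Nature of the Solution Set

The representer theorems of [1]–[6] guarantee sparsity at the extreme points of the solution set. Property (P2) gives it for every minimizer, even when $E$ is not convex. For regular $E$, the solution set is a single point, so there is no extreme point left to select.

### B. Uniformity over the Data

The exceptional event in Theorems 2 and 3 does not depend on $\boldsymbol z$, $\lambda$, or $E$. A genericity statement for each fixed $\boldsymbol z$ would give, by Fubini's theorem, only almost every $\boldsymbol z$. Our estimates also cover the data at which knots appear, merge, or vanish, where the non-degeneracy conditions of [8], [9] can fail. In exchange, our constants are random, and we do not claim that the exponents are optimal.

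### C. Number of Knots

A spline with $K$ free knots on the line has $2K+N_0$ parameters. One might therefore hope that $(M-N_0)/2$ knots suffice for a generic problem. Property (P3) shows that no bound below $M-N_0$ holds for any of these problems, even after a null set of data is discarded.

### D. Other Regularizers

The uniqueness in Theorem 2 does not depend on the particular norm.

**Proposition 4.** *Let $\mathcal X$ be the dual of a separable Banach space $\mathcal Y$, and let $(\phi_i)$ be a finite or infinite sequence in the unit ball of $\mathcal Y$ with dense span. Let $\mathrm H:\mathcal X\to\mathbb R^n$ be linear and weak\*-continuous. Let $\xi_i\in\mathbb R^n$ be independent random vectors with densities, such that $\sum_i|\xi_i|<\infty$ almost surely. Set $\widetilde{\mathrm H}=\mathrm H+\sum_i\xi_i\langle\phi_i,\cdot\rangle$. With probability one, every $\boldsymbol z$ in the range of $\widetilde{\mathrm H}$ has exactly one preimage of minimal norm.*

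Minimizers of a norm-penalized least-squares problem all have the same measurements, so they are then unique as well. Proposition 4 thus removes both polyhedrality and finite dimension from the generic-uniqueness result of [16]. Its finite-dimensional case is essentially the classical statement on shadow boundaries that follows from [20].

## V. Discretization

The numerical scheme of [1] restricts the knots to a grid and solves a finite LASSO problem. With a weight, the only change is that each coefficient is penalized by $w(x_k)|a_k|$. Property (P4) controls both the optimization error and the grid error. We take $\Omega=[-T,T]^d$ with $T$ an integer, as in Appendix B.

**Corollary 5.** *Let $(\mathrm H,w)$ be well posed with exponent $\alpha\le1$. Let $E(\boldsymbol z,\boldsymbol u)=|\boldsymbol z-\boldsymbol u|^2$, fix $\lambda$ and $R$, and let $f^*$ minimize $J_w$. There is a constant $C$ such that the following hold for all $|\boldsymbol z|\le R$.*

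*i) If $J_w(f)\le J_w(f^*)+\varepsilon$ with $0\le\varepsilon\le1$, then*

$$\|\mathrm L(f-f^*)\|_\flat+|\mathrm H\{f-f^*\}|\le C\varepsilon^{\alpha/2}.$$

*ii) Suppose that $\psi$ and $w$ are $\theta$-Hölder on $\Omega$, and let $1/\Delta$ be a positive integer. Every minimizer $f_\Delta$ of $J_w$ among the splines with knots in $\Delta\mathbb Z^d\cap\Omega$ satisfies*

$$\|\mathrm L(f_\Delta-f^*)\|_\flat+|\mathrm H\{f_\Delta-f^*\}|\le C\Delta^{\theta\alpha/2}.$$

The discrete problem need not have a unique solution for ii) to apply.

## VI. Conclusion

Multiple and non-sparse solutions of gTV problems are exceptional. They are absent for almost every measurement operator, and for any given operator they are removed by an arbitrarily small random weight. In both cases, the representer theorem describes a single spline that depends continuously on the data, and its knot bound is sharp in one dimension. The best Hölder exponents remain to be determined, particularly in Theorem 3, where ours decays rapidly with $M-N_0$.

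## Appendix A. Chords Near the Boundary of a Convex Set

We write $h_{\mathcal K}(e)=\max_{x\in\mathcal K}e\cdot x$ for the support function of a compact set $\mathcal K$.

**Lemma 6.** *Let $\mathcal K\subset\mathbb R^{n+1}$ be a nonempty compact convex subset of the centered ball of radius $R$. Let $0<\varepsilon\le1$ and $\tau>0$. Denote by $U(\mathcal K,\varepsilon,\tau)$ the set of $u\in\mathbb R^n$ for which there exist $x\in\mathcal K$, $t\ge\tau$, and $e\ne0$ with*

$$x\pm t(u,1)\in\mathcal K,\qquad h_{\mathcal K}(e)-e\cdot x\le\varepsilon|e| .$$

*Then $U(\mathcal K,\varepsilon,\tau)$ has outer Lebesgue measure at most $C(n,R)\,\varepsilon\,\tau^{-(n+1)}$.*

*Proof.* Let $\mathcal K'$ be the closed $\varepsilon$-neighborhood of $\mathcal K$. Let $X$ be the set of $x\in\mathcal K$ such that $h_{\mathcal K}(e)-e\cdot x\le\varepsilon$ for some unit vector $e$. For $x\in X$, the set

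$$G(x)=\{s:x\pm s\in\mathcal K'\}$$

is compact, convex, and symmetric, and it contains the centered ball of radius $\varepsilon$. Hence there is a maximal finite family $(x_i)$ in $X$ such that the sets $x_i+\frac13G(x_i)$ are pairwise disjoint.

Let $x\in X$. By maximality, $x+s/3=x_i+s_i/3$ for some $i$, some $s\in G(x)$, and some $s_i\in G(x_i)$. Then

$$2x_i-x=\tfrac12(x+s)+\tfrac12(x_i-s_i)\in\mathcal K'.$$

For $v\in G(x)$, it follows that

$$x_i\pm\tfrac12v=\tfrac12(x\pm v)+\tfrac12(2x_i-x)\in\mathcal K'.$$

Thus $G(x)\subset Z:=\bigcup_i2G(x_i)$.

Let $e$ be a unit vector associated with $x_i\in X$, so that $e\cdot x_i\ge h_{\mathcal K'}(e)-2\varepsilon$. If $y\in x_i+G(x_i)$, then $2x_i-y\in\mathcal K'$, which gives $e\cdot y\ge h_{\mathcal K'}(e)-4\varepsilon$. The disjoint sets $x_i+\frac13G(x_i)$ therefore lie in the part of $\mathcal K'$ within distance $4\varepsilon$ of its boundary.

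Surface area is monotone under inclusion of convex bodies. By the coarea formula, this boundary layer has volume at most $4\varepsilon$ times the area of the sphere of radius $R+1$. Consequently,

$$\mathrm{vol}(Z)\le6^{n+1}\sum_i\mathrm{vol}\big(\tfrac13G(x_i)\big)\le C\varepsilon .$$

The set $Z$ is compact and star-shaped about $0$, so $U(\mathcal K,\varepsilon,\tau)\subset U':=\{u:\tau(u,1)\in Z\}$. Moreover, $Z$ contains the cone $\{t(u,1):u\in U',\ 0\le t\le\tau\}$, whose volume is $\tau^{n+1}\mathrm{vol}(U')/(n+1)$. The claim follows. ∎

The events to which we apply this lemma are projections of Borel subsets of Polish spaces. They are analytic, hence measurable for the completed probability, so Fubini's theorem applies to them.

## Appendix B. Abstract Representer Theorem

This appendix is deterministic. Let Assumption 1 hold and let $w$ be a weight. A *certificate* is a function $\eta=c\cdot\psi$, with $c\in\mathbb R^n$, such that $|\eta|\le w$. It defines the seminorm

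$$\Gamma_\eta(\nu)=\int(w-|\eta|)\,\mathrm d|\nu| .$$

A *relation* is a measure $\nu$ supported on at most $n+1$ points, with $\|\nu\|_{\mathcal M}=1$ and $\int\psi\,\mathrm d\nu=0$.

The components of $\psi$ are independent, so $m_0=\min_{|c|=1}\|c\cdot\psi\|_\infty$ is positive. Put $R_0=3/(2m_0)$. Choose a positive integer $T$ such that $R_0|\psi|\le\frac14$ outside $\Omega=[-T,T]^d$. Every certificate then satisfies

$$|c|\le R_0,\qquad w-|\eta|\ge\tfrac14\ \text{ outside }\Omega .\tag{7}$$

Neither $R_0$ nor $\Omega$ depends on $w$.

**Theorem 7.**

*i) If $\Gamma_\eta(\nu)>0$ for every certificate $\eta$ and every relation $\nu$, then $(\mathrm H,w)$ is well posed.*

*ii) Let $0<\alpha\le1$. If there is a constant $C_1$ such that*

$$\|\nu\|_\flat\le C_1\,\Gamma_\eta(\nu)^\alpha\tag{8}$$

*for every certificate and every relation, then $(\mathrm H,w)$ is well posed with exponent $\alpha$.*

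*Proof.* For $y\in\mathbb R^n$, let

$$V(y)=\inf\Big\{\|\mu\|_w:\int\psi\,\mathrm d\mu=y\Big\}.$$

This is a norm on $\mathbb R^n$. The infimum is attained by the Banach–Alaoglu theorem, since $\|\mu\|_w=\sup\{\int\chi\,\mathrm d\mu:\chi\in C_0,\ |\chi|\le w\}$ is weak\* lower semi-continuous.

Given $y$, choose $c$ with $c\cdot y=V(y)$ and $|c\cdot y'|\le V(y')$ for all $y'$. Taking $y'=\psi(x)$ shows that $\eta=c\cdot\psi$ is a certificate. For every $\mu\in\mathcal M$,

$$\Gamma_\eta(\mu)\le\|\mu\|_w-\int\eta\,\mathrm d\mu=\|\mu\|_w-V(y)-c\cdot\Big(\int\psi\,\mathrm d\mu-y\Big).\tag{9}$$

*Property (P1).* By (9), every optimal measure for $y$ is concentrated on the set $\{|\eta|=w\}$, which lies in $\Omega$. By hypothesis, this set supports no relation. Hence the vectors $\psi(x)$ at any $n+1$ or fewer of its points are linearly independent. The set thus has at most $n$ points, and the constraint $\int\psi\,\mathrm d\mu=y$ determines the masses there. We call the unique optimal measure $\mu_y$. By (3), $S(\boldsymbol z)$ is unique and $\mathrm LS(\boldsymbol z)=\mu_{\mathbf A\boldsymbol z}$.

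If $y_i\to y$, the measures $\mu_{y_i}$ are bounded. Each weak\* cluster point is feasible for $y$ and has weighted norm at most $\lim V(y_i)=V(y)$, so it equals $\mu_y$. All these measures are supported in $\Omega$. The Arzelà–Ascoli theorem then upgrades weak\* convergence to convergence in $\|\cdot\|_\flat$.

*Property (P2).* Let $F(\boldsymbol u)=E(\boldsymbol z,\boldsymbol u)+\lambda V(\mathbf A\boldsymbol u)$. Then $J_w(f)\ge F(\mathrm H\{f\})$. When these values are finite, equality holds exactly for $f=S(\mathrm H\{f\})$. The minimizers of $J_w$ are therefore the images under $S$ of the minimizers of $F$. If $E$ is regular, $F$ has exactly one minimizer.

*Property (P3).* Suppose that $\mu_y$ has $n$ atoms. Choose $n$ Lipschitz bumps with disjoint supports, one around each atom. Their integrals against $\mu_{y'}$ remain nonzero for $y'$ near $y$. Hence $\mu_{y'}$ also has $n$ atoms, which proves openness.

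If $n=1$, any $y\ne0$ gives one atom. If $n\ge2$ and $d=1$, consider the map

$$y\mapsto\Big(\int x^i\,\mathrm d\mu_y(x)\Big)_{i=0}^{n-2}$$

from the unit sphere of $\mathbb R^n$ to $\mathbb R^{n-1}$. It is continuous, and it is odd by uniqueness. By the Borsuk–Ulam theorem, it vanishes at some $y$. The nonzero measure $\mu_y$ then annihilates all polynomials of degree at most $n-2$. Since Vandermonde matrices are invertible, it has at least $n$ atoms. This proves i).

*Property (P4).* Condition (8) implies the hypothesis of i). We first extend it to

$$\|\nu\|_\flat\le2C_1\|\nu\|_{\mathcal M}^{1-\alpha}\,\Gamma_\eta(\nu)^\alpha\quad\text{whenever }\int\psi\,\mathrm d\nu=0 .\tag{10}$$

We use the Fisher–Jerome theorem [2], [3] in the following form. Given a measure and $m$ functions in $C_0$, there is a measure supported on at most $m$ points that has the same integrals against these functions and no larger total variation.

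By homogeneity, assume that $\|\nu\|_{\mathcal M}=1$. Let $\chi$ be a test function in the definition of $\|\cdot\|_\flat$, let $t>\Gamma_\eta(\nu)$, and put $v=w-|\eta|+t$. Apply the Fisher–Jerome theorem to the measure $v\nu$ and the $n+1$ functions $\psi/v$, $\chi/v$, and divide the result by $v$. This gives a measure $\nu'$ on at most $n+1$ points with

$$\int\psi\,\mathrm d\nu'=0,\qquad\int\chi\,\mathrm d\nu'=\int\chi\,\mathrm d\nu,\qquad\int v\,\mathrm d|\nu'|\le2t .$$

Thus $\|\nu'\|_{\mathcal M}\le2$ and $\Gamma_\eta(\nu')\le2t$. By (8) and homogeneity, $\int\chi\,\mathrm d\nu\le C_12^{1-\alpha}(2t)^\alpha$. Letting $t$ decrease to $\Gamma_\eta(\nu)$ proves (10).

Now let $\mu=\mathrm Lf$, $y=\mathbf A\boldsymbol z$, and $r=\int\psi\,\mathrm d\mu-y$. Let $D$ be the quantity raised to the power $\alpha$ in (5), so that $|r|\le D$. Take the certificate $\eta$ associated with $y$, and set $\nu=\mu-\mu_y-\mu_r$. Then $\int\psi\,\mathrm d\nu=0$. By (7) and (9),

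$$\Gamma_\eta(\mu)\le(1+R_0)D,\qquad\Gamma_\eta(\mu_y)=0,\qquad\Gamma_\eta(\mu_r)\le V(r)\le CD .$$

Both $D$ and $\|\nu\|_{\mathcal M}$ are bounded in terms of $R$. Therefore, (10) gives

$$\|\mu-\mu_y\|_\flat\le\|\nu\|_\flat+2V(r)\le CD^\alpha,$$

which is (5). For $f=S(\boldsymbol z')$, we have $D\le C|\boldsymbol z'-\boldsymbol z|$ because $V$ is a norm. Applying (5) with a larger $R$ gives (6). ∎

## Appendix C. Proof of Theorem 2

Here $w=1$, and certificates and relations refer to the kernel $\widetilde\psi=\psi+g$. Put $B=\|\psi\|_\infty+\sigma$.

*Admissibility.* The operator $\mathrm H_g$ is weak\*-continuous and agrees with $\mathrm H$ on $\mathcal N_{\mathrm L}$. Fix distinct $k_1,\dots,k_n\in\mathbb Z^d$ and condition on all coefficients except the $\xi_{0,k_i}$. Each $\widetilde\psi(k_i)$ then equals $\xi_{0,k_i}$ plus a constant. These $n$ vectors are almost surely linearly independent, so $\mathrm H_g$ is onto.

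*Estimate for One Coefficient.* Fix $\gamma>(1+\beta)n+d+1$ and a positive integer $T$. Let $2^{-j}k\in[-T,T]^d$ and $\varepsilon=2^{-j\gamma}$, with $j$ so large that $\varepsilon\le\min(\frac12,\frac1{4B})$. Let $\mathcal B_{j,k}$ be the event that some certificate $\eta=c\cdot\widetilde\psi$ and some relation $\nu$ satisfy

$$\Gamma_\eta(\nu)\le\varepsilon,\qquad\int\varphi_{j,k}\,\mathrm d\nu\ge2^{-j}.$$

Condition on all coefficients except $\xi=\xi_{j,k}$, and write $\widetilde\psi=\psi^\circ+\xi\varphi_{j,k}$. Define

$$\Phi(\mu)=\Big(\int\psi^\circ\,\mathrm d\mu,\ \int\varphi_{j,k}\,\mathrm d\mu\Big),\qquad\mathcal K=\{\Phi(\mu):\|\mu\|_{\mathcal M}\le1\}.$$

The set $\mathcal K$ is compact and convex, lies in the ball of radius $B+1$, and does not depend on $\xi$.

Suppose that $\mathcal B_{j,k}$ occurs. Let $s$ be the sign of $\eta$, with $s=1$ where $\eta=0$, and put $\mu=s|\nu|$. Since $\int\eta\,\mathrm d\nu=0$ and $|s-\eta|=1-|\eta|$,

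$$\|\mu\pm\nu\|_{\mathcal M}=1\pm\int s\,\mathrm d\nu=1\pm\int(s-\eta)\,\mathrm d\nu\le1+\varepsilon .$$

Moreover, $\Phi(\nu)=\big(\int\varphi_{j,k}\,\mathrm d\nu\big)(-\xi,1)$. The point $x=\Phi(\mu)/(1+\varepsilon)$ therefore satisfies $x\pm t(-\xi,1)\in\mathcal K$ for some $t\ge2^{-j-1}$.

Let $e=(c,c\cdot\xi)$, so that $e\cdot\Phi(\mu')=\int\eta\,\mathrm d\mu'$ for every $\mu'$. Then

$$h_{\mathcal K}(e)\le1,\qquad e\cdot x=\frac{\int|\eta|\,\mathrm d|\nu|}{1+\varepsilon}\ge\frac{1-\varepsilon}{1+\varepsilon}\ge1-2\varepsilon .$$

Also, $B|c|\ge\int|\eta|\,\mathrm d|\nu|\ge\frac12$, so $|e|\ge1/(2B)$. We conclude that

$$-\xi\in U(\mathcal K,4B\varepsilon,2^{-j-1}).$$

The density of $\xi$ is at most $C2^{j\beta n}$, where $C$ does not depend on $j$ or $k$. Lemma 6 yields

$$\mathbb P(\mathcal B_{j,k})\le C\,2^{j(\beta n+n+1-\gamma)}.$$

*Summation over Scales.* There are $O(2^{jd})$ relevant indices $k$ at level $j$, so these probabilities are summable. By the Borel–Cantelli lemma, almost surely only finitely many of the events occur. This holds simultaneously for all integers $T$. In particular, it holds for the random $T$ that defines the cube $\Omega$ in (7) for $\widetilde\psi$. Let $j_0$ be such that none of the events for this $T$ occurs at a level $j\ge j_0$.

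Let $\eta$ be a certificate and $\nu$ a relation with $\Gamma_\eta(\nu)\le2^{-j\gamma}$ for some $j\ge j_0$. Since $-\nu$ is also a relation, $|\int\varphi_{j,k}\,\mathrm d\nu|<2^{-j}$ whenever $2^{-j}k\in\Omega$. At most $2^d(n+1)$ of these integrals are nonzero.

For a test function $\chi$, put

$$\chi_j=\sum_{2^{-j}k\in\Omega}\chi(2^{-j}k)\,\varphi_{j,k}.$$

Then $|\chi-\chi_j|\le2^{-j}$ on $\Omega$, and $|\chi-\chi_j|\le2$ elsewhere. By (7), $|\nu|(\mathbb R^d\setminus\Omega)\le4\cdot2^{-j\gamma}$. Hence

$$\|\nu\|_\flat\le2^{-j}+8\cdot2^{-j\gamma}+2^d(n+1)2^{-j}\le C2^{-j}.$$

If $\Gamma_\eta(\nu)$ were zero, letting $j\to\infty$ would give $\nu=0$, which is impossible. We can therefore take the largest admissible $j$, and we obtain $\|\nu\|_\flat\le C\,\Gamma_\eta(\nu)^{1/\gamma}$. If instead $\Gamma_\eta(\nu)>2^{-j_0\gamma}$, this inequality holds with $C=2^{j_0}$, since $\|\nu\|_\flat\le1$.

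Thus (8) holds for all $\alpha\le1/\gamma$. We let $\gamma$ decrease to $(1+\beta)n+d+1$ along a sequence and apply Theorem 7. ∎

## Appendix D. Proof of Theorem 3

Now $\psi$ is fixed, so $R_0$ and $\Omega$ in (7) are deterministic. The function $w=1+g\cdot\psi$ is a weight because $\sigma\|\psi\|_\infty\le\frac12$. Set

$$\Theta_\eta(\nu)=\Gamma_\eta(\nu)+\Big|\int\psi\,\mathrm d\nu\Big| .$$

We first treat measures whose atoms are separated. The atoms are split into two groups, each of which imposes a convex constraint on the certificate. If $\Theta_\eta(\nu)$ is small, the two constraint sets nearly touch with a common outer normal. Adding a locally constant vector to $g$ near one group translates one set and leaves the other fixed, so this contact is unlikely.

**Lemma 8.** *Let $\gamma>(d+\beta)n+d$. Almost surely, there is $\kappa>0$ such that*

$$\Theta_\eta(\nu)\ge\kappa\,\delta^\gamma\,\|\nu\|_{\mathcal M}$$

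*for every certificate $\eta$, every $\delta\in(0,1]$, and every $\nu$ supported on at most $n+1$ points of $\Omega$ at mutual distances at least $\delta$.*

*Proof.* A *pattern* of level $j$ consists of:

- pairwise disjoint closed dyadic cubes $Q_1,\dots,Q_m\subset\Omega$ of side $2^{-j}$, with $m\le n+1$;
- signs $s_1,\dots,s_m\in\{-1,1\}$;
- a nonempty set $I\subset\{1,\dots,m\}$.

There are $O(2^{jd(n+1)})$ patterns of level $j$. Put $\varepsilon=2^{-j\gamma}$, with $j$ large. We call a pattern *bad* if there are a certificate $\eta=c\cdot\psi$, points $x_i\in Q_i$, and numbers $v_i\ge0$ with sum $1$, such that $s_i\eta(x_i)=|\eta(x_i)|$ for all $i$ and

$$\Theta_\eta\Big(\sum_{i\in I}s_iv_i\delta_{x_i}-\sum_{i\notin I}s_iv_i\delta_{x_i}\Big)\le\varepsilon .\tag{11}$$

We estimate the probability that a fixed pattern is bad.

*Isolating a Translation.* Let $\Lambda$ be the set of indices $k$ such that $2^{-j}k$ is a vertex of some $Q_i$ with $i\in I$. For such $k$, put $s(k)=s_i$. This is unambiguous because the cubes are disjoint. Fix $k_0\in\Lambda$ and make the volume-preserving linear change of variables

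$$\xi_{j,k}=\zeta_k+s(k)\,a\quad(k\in\Lambda),\qquad\zeta_{k_0}=0 .$$

On the support of the distribution, $|a|\le\sigma$ and $|\zeta_k|\le2\sigma2^{-j\beta}$.

Freeze the $\zeta_k$ and all the other coefficients of $g$. Let $w^\circ$ be the function $1+g\cdot\psi$ obtained for $a=0$. On $Q_i$, the only nonzero functions $\varphi_{j,k}$ are those attached to its vertices, and they sum to $1$. Therefore,

$$w=w^\circ+s_i\,a\cdot\psi\ \text{ on }Q_i\ \ (i\in I),\qquad w=w^\circ\ \text{ on }Q_i\ \ (i\notin I).\tag{12}$$

With $R_1=R_0+\sigma$, define the compact convex sets

$$P=\{p\in\mathbb R^n:|p|\le R_1,\ s_i\,p\cdot\psi\le w^\circ\text{ on }Q_i\text{ for all }i\in I\},$$

$$P'=\{p\in\mathbb R^n:|p|\le R_1,\ s_i\,p\cdot\psi\le w^\circ\text{ on }Q_i\text{ for all }i\notin I\}.$$

They do not depend on $a$.

*A Common Approximate Normal.* Suppose that the pattern is bad for the value $a$. By (7) and (12), $c-a\in P$ and $c\in P'$. Put

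$$y_1=\sum_{i\in I}s_iv_i\psi(x_i),\qquad y_2=\sum_{i\notin I}s_iv_i\psi(x_i),\qquad y=\tfrac12(y_1+y_2).$$

For $p\in P$, (11) and (12) give

$$\big(p-(c-a)\big)\cdot y_1\le\sum_{i\in I}v_i\big(w(x_i)-|\eta(x_i)|\big)\le\varepsilon .$$

Likewise, $(p-c)\cdot y_2\le\varepsilon$ for $p\in P'$. By (11), $|y-y_1|=|y-y_2|\le\varepsilon/2$. Both sets have diameter at most $2R_1$, so

$$h_P(y)-(c-a)\cdot y\le(1+R_1)\varepsilon,\qquad h_{P'}(y)-c\cdot y\le(1+R_1)\varepsilon .\tag{13}$$

Furthermore, $2c\cdot y=\sum_iv_i|\eta(x_i)|\ge\frac12-\varepsilon\ge\frac14$, so $|y|\ge1/(8R_0)$.

Let $\mathcal K$ be the convex hull of $(P\times\{0\})\cup(P'\times\{1\})$, and set

$$x=\big(c-\tfrac12a,\ \tfrac12\big),\qquad e=\big(y,\ h_P(y)-h_{P'}(y)\big).$$

Then $x\pm\frac12(a,1)\in\mathcal K$ and $h_{\mathcal K}(e)=h_P(y)$. Averaging the two inequalities in (13) gives $h_{\mathcal K}(e)-e\cdot x\le(1+R_1)\varepsilon$. Since $|e|\ge|y|$,

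$$a\in U\big(\mathcal K,\ 8R_0(1+R_1)\varepsilon,\ \tfrac12\big).$$

The set $\mathcal K$ lies in the ball of radius $R_1+1$. By Lemma 6, the bad values of $a$ have measure at most $C\varepsilon$, uniformly in the frozen variables.

*Summation over Patterns.* We have $|\Lambda|\le2^d(n+1)$. The joint density of $(\xi_{j,k})_{k\in\Lambda}$ is at most $C2^{j\beta n|\Lambda|}$. The variables $(\zeta_k)_{k\ne k_0}$ range over a set of volume at most $C2^{-j\beta n(|\Lambda|-1)}$. Hence a given pattern is bad with probability at most $C2^{j(\beta n-\gamma)}$.

Since $\gamma>d(n+1)+\beta n$, the sum over all patterns and levels converges. Almost surely, there is $j_0$ such that no pattern of level $j\ge j_0$ is bad.

Finally, let $\eta$, $\delta$, and $\nu=\sum_ib_i\delta_{x_i}$ be as in the statement, normalized so that $\|\nu\|_{\mathcal M}=1$. Take the smallest $j\ge j_0$ with $2^{1-j}<\delta$, so that $2^{-j}\ge2^{-j_0-2}\delta$. Choose closed dyadic cubes $Q_i\subset\Omega$ of level $j$ that contain the $x_i$. They are pairwise disjoint.

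Let $s_i\in\{-1,1\}$ be a sign of $\eta(x_i)$, and put $v_i=|b_i|$ and $I=\{i:s_ib_i>0\}$. Replacing $\nu$ by $-\nu$ if necessary, we may assume that $I$ is nonempty. This pattern is not bad, so

$$\Theta_\eta(\nu)>2^{-j\gamma}\ge2^{-(j_0+2)\gamma}\delta^\gamma .\qquad∎$$

*Well-Posedness.* A relation $\nu$ with $\Gamma_\eta(\nu)=0$ would be supported in $\Omega$ by (7) and would satisfy $\Theta_\eta(\nu)=0$. This contradicts Lemma 8. Theorem 7.i) gives the first assertion of Theorem 3.

*Hölder Estimate.* Suppose now that $\psi$ is locally $\theta$-Hölder, with $\theta<\beta$. By (7), the functions $w-|\eta|$ are $\theta$-Hölder on $\Omega$, uniformly over all certificates. Put $q=\theta/(\gamma+1)<1$. We prove by induction on $m\le n+1$ that

$$\|\nu\|_\flat\le C_m\,\Theta_\eta(\nu)^{q^{m-1}}\tag{14}$$

for every certificate $\eta$ and every $\nu$ supported on at most $m$ points of $\Omega$ with $\|\nu\|_{\mathcal M}\le1$.

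Write $\Theta=\Theta_\eta(\nu)$. If $\Theta=0$, then $\nu=0$ by Lemma 8. If $\Theta>1$, then (14) is trivial. So we assume that $0<\Theta\le1$. The case $m=1$ is Lemma 8 with $\delta=1$. For $m\ge2$, put $\delta=\Theta^{1/(\gamma+1)}$, which satisfies $\delta\le\Theta^{q^{m-1}}$. There are two cases.

- If the atoms are at mutual distances at least $\delta$, Lemma 8 gives $\|\nu\|_\flat\le\Theta\delta^{-\gamma}/\kappa=\delta/\kappa$.
- Otherwise, move one atom onto another at distance less than $\delta$. The resulting measure $\nu'$ has at most $m-1$ atoms and total variation at most $1$. It satisfies $\|\nu-\nu'\|_\flat\le\delta$ and $\Theta_\eta(\nu')\le\Theta+C\delta^\theta\le C'\Theta^q$. The induction hypothesis gives $\|\nu\|_\flat\le\delta+C_{m-1}(C'\Theta^q)^{q^{m-2}}$.

In both cases, (14) follows.

Now let $\nu$ be any relation, and let $\nu_0$ be its restriction to $\Omega$. By (7), $\|\nu-\nu_0\|_{\mathcal M}\le4\Gamma_\eta(\nu)$, and so $\Theta_\eta(\nu_0)\le(1+4\|\psi\|_\infty)\Gamma_\eta(\nu)$. Since $\Gamma_\eta(\nu)\le\frac32$, inequality (14) with $m=n+1$ yields (8) for all $\alpha\le q^n$. We let $\gamma$ decrease to $(d+\beta)n+d$ along a sequence and apply Theorem 7.ii). ∎

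## Appendix E. Proofs of Proposition 4 and Corollary 5

*Proof of Proposition 4.* Let $\mathcal B_i$ be the event that some $\boldsymbol z$ has two minimal-norm preimages $f,f'$ with $\langle\phi_i,f-f'\rangle>0$. The $\phi_i$ separate the points of $\mathcal X$, so it suffices to show that each $\mathcal B_i$ has probability zero.

Condition on all coefficients except $\xi_i$, and write $\widetilde{\mathrm H}=\mathrm H^\circ+\xi_i\langle\phi_i,\cdot\rangle$. Let $\mathcal K$ be the image of the unit ball of $\mathcal X$ under $(\mathrm H^\circ,\langle\phi_i,\cdot\rangle)$. This set is compact and convex, and it does not depend on $\xi_i$.

On $\mathcal B_i$, we have $\boldsymbol z\ne0$ and can rescale so that $\|f\|=\|f'\|=1$. By the Hahn–Banach theorem, there is $c$ with $c\cdot\boldsymbol z=1$ and $c\cdot\widetilde{\mathrm H}\le1$ on the unit ball. The image $x$ of $(f+f')/2$ then maximizes the nonzero linear form $(c,c\cdot\xi_i)$ over $\mathcal K$. It also satisfies $x\pm t(-\xi_i,1)\in\mathcal K$ with $t=\frac12\langle\phi_i,f-f'\rangle>0$. Hence

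$$-\xi_i\in\bigcup_{l\ge1}\bigcap_{m\ge1}U(\mathcal K,1/m,1/l),$$

which is a null set by Lemma 6. ∎

*Proof of Corollary 5.* Let $\boldsymbol u^*=\mathrm H\{f^*\}$, so that $f^*=S(\boldsymbol u^*)$. The function $F$ of Appendix B is strongly convex, and

$$J_w(f)\ge F(\mathrm H\{f\})\ge J_w(f^*)+|\mathrm H\{f\}-\boldsymbol u^*|^2 .$$

Under the hypothesis of i), this gives $|\mathrm H\{f\}-\boldsymbol u^*|\le\sqrt\varepsilon$. Since $J_w(f^*)\le J_w(0)\le R^2$, we have $|\boldsymbol z-\boldsymbol u^*|\le R$, and $\|\mathrm Lf\|_{\mathcal M}$ is bounded. Moreover,

$$\lambda\big(\|\mathrm Lf\|_w-\|\mathrm Lf^*\|_w\big)\le\varepsilon+|\boldsymbol z-\boldsymbol u^*|^2-|\boldsymbol z-\mathrm H\{f\}|^2\le\varepsilon+2R\sqrt\varepsilon .$$

Inequality (5), applied at $\boldsymbol u^*$, proves i).

For ii), move each atom of $\mu^*=\mathrm Lf^*$ to a nearest grid point in $\Omega$, and call the result $\mu$. Put $r=\int\psi\,\mathrm d(\mu-\mu^*)$. Then $|r|\le C\Delta^\theta$ and $\|\mu\|_w\le\|\mu^*\|_w+C\Delta^\theta$. By (3), there is a grid spline $f$ with $\mathrm Lf=\mu$ and $\mathrm H\{f\}=\boldsymbol u^*+\mathbf A^Tr$. Therefore,

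$$J_w(f_\Delta)\le J_w(f)\le J_w(f^*)+C\Delta^\theta .$$

If $C\Delta^\theta\le1$, part i) applies. Otherwise, the claim follows by enlarging the constant, since $J_w(f_\Delta)\le J_w(0)\le R^2$. ∎

## References

[1] H. Gupta, J. Fageot, and M. Unser, "Continuous-domain solutions of linear inverse problems with Tikhonov vs. generalized TV regularization," arXiv:1802.01344, 2018.

[2] S. D. Fisher and J. W. Jerome, "Spline solutions to $L^1$ extremal problems in one and several variables," *J. Approx. Theory*, vol. 13, 1975.

[3] M. Unser, J. Fageot, and J. P. Ward, "Splines are universal solutions of linear inverse problems with generalized TV regularization," *SIAM Rev.*, vol. 59, 2017; arXiv:1603.01427.

[4] A. Flinth and P. Weiss, "Exact solutions of infinite dimensional total-variation regularized problems," arXiv:1708.02157.

[5] C. Boyer, A. Chambolle, Y. De Castro, V. Duval, F. de Gournay, and P. Weiss, "On representer theorems and convex regularization," *SIAM J. Optim.*, vol. 29, 2019.

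[6] K. Bredies and M. Carioni, "Sparsity of solutions for variational inverse problems with finite-dimensional data," *Calc. Var. Partial Differential Equations*, vol. 59, 2020.

[7] D. Henrion, M. Kružík, and S. Weis, "Extreme points and faces in the moment problem," arXiv:2606.21391, 2026.

[8] V. Duval and G. Peyré, "Exact support recovery for sparse spikes deconvolution," *Found. Comput. Math.*, vol. 15, 2015.

[9] K. Pieper and D. Walter, "Linear convergence of accelerated conditional gradient algorithms in spaces of measures," arXiv:1904.09218.

[10] T. Debarre, Q. Denoyelle, M. Unser, and J. Fageot, "Sparsest piecewise-linear regression of one-dimensional data," arXiv:2003.10112.

[11] T. Debarre, Q. Denoyelle, and J. Fageot, "On the uniqueness of solutions for the basis pursuit in the continuum," arXiv:2009.11855.

[12] T. Debarre, Q. Denoyelle, and J. Fageot, "TV-based spline reconstruction with Fourier measurements: Uniqueness and convergence of grid-based methods," arXiv:2202.05059.

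[13] L. Del Grande, C. Brune, and M. Carioni, "A dual certificate approach to sparsity in infinite-width shallow neural networks," arXiv:2603.17785, 2026.

[14] V. Guillemet, J. Fageot, and M. Unser, "Convergence analysis of the discretization of continuous-domain inverse problems," *Inverse Problems*, 2025.

[15] R. J. Tibshirani, "The lasso problem and uniqueness," *Electron. J. Stat.*, vol. 7, 2013.

[16] U. Schneider and P. Tardivel, "The geometry of uniqueness, sparsity and clustering in penalized estimation," *J. Mach. Learn. Res.*, vol. 23, 2022; arXiv:2004.09106.

[17] R. Mañé, "Generic properties and problems of minimizing measures of Lagrangian systems," *Nonlinearity*, vol. 9, 1996.

[18] P. Bernard and G. Contreras, "A generic property of families of Lagrangian systems," *Ann. of Math.*, vol. 167, 2008.

[19] G. Pataki and L. Tunçel, "On the generic properties of convex optimization problems in conic form," *Math. Program.*, vol. 89, 2001.

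[20] G. Ewald, D. G. Larman, and C. A. Rogers, "The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space," *Mathematika*, vol. 17, 1970.

[21] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. Cambridge University Press, 2014.

[22] A. Pinkus, *$n$-Widths in Approximation Theory*. Springer, 1985.

[23] B. R. Hunt, T. Sauer, and J. A. Yorke, "Prevalence: A translation-invariant 'almost every' on infinite-dimensional spaces," *Bull. Amer. Math. Soc.*, vol. 27, 1992.
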